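\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\s{{\mathbb S}}
\def\T{{\mathbb T}}
\def\W{{\mathcal W}}
\def\PP{{\mathcal P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}

\title{Condition (C) for the higher order energy functionals of Eells and Sampson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eells and Sampson introduced the functionals $E_r^{ES}(\varphi)=(1/2)\int_M|(d^*+d)^r\varphi|^2\,dV$, for maps $\varphi:M\to N$ between closed Riemannian manifolds, in the hope that they would satisfy the Palais-Smale Condition (C) when $2r>\dim M$. This fails for some targets, but it has been believed to hold when $N$ has nonpositive curvature. We prove that it does, in every homotopy class and in the whole range $2r>\dim M$. For an arbitrary target we show that Palais-Smale sequences of bounded energy subconverge outside a closed set of finite codimension two measure, which is empty if $N$ carries no harmonic spheres. The key is an estimate for the powers of $d^*+d$ whose constants do not depend on the connection. As applications, we obtain a higher order version of the Eells-Sampson theorem on the heat flow, and we solve the Dirichlet problem, which yields proper $ES-r$-harmonic maps without any symmetry assumption. All the results also hold for the $r$-energy $E_r$.
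\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A smooth map $\varphi:(M^m,g)\to(N,h)$ between Riemannian manifolds is called \emph{harmonic} if it makes the \emph{energy}
\[
E(\varphi)=\frac12\int_M|d\varphi|^2\,dV
\]
stationary, that is, if its \emph{tension field} $\tau(\varphi)=-d^*d\varphi$ vanishes. Here $d$ is the exterior differential on forms with values in $\varphi^{-1}TN$ and $d^*$ is its formal adjoint (see \cite{EL83}). On sections, $\overline\Delta=d^*d$ is the rough Laplacian. Unless otherwise stated, $M$ and $N$ are closed and connected, and $m\geq2$.

There are two intrinsic versions of order $r\geq2$ of the energy which vanish on all harmonic maps. The first is the functional of Eells and Sampson \cite{ES2,ES},
\[
E_r^{ES}(\varphi)=\frac12\int_M|(d^*+d)^r\varphi|^2\,dV ,
\]
and the second is the \emph{$r$-energy}, given by
\[
E_{2s}(\varphi)=\frac12\int_M|\overline\Delta^{s-1}\tau(\varphi)|^2\,dV,\qquad
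E_{2s+1}(\varphi)=\frac12\int_M|d\,\overline\Delta^{s-1}\tau(\varphi)|^2\,dV .
\]
Their critical points are the \emph{$ES-r$-harmonic} and the \emph{$r$-harmonic} maps, and those which are not harmonic are called \emph{proper}. The two functionals agree for $r=2,3$. For $r\geq4$ they differ in general, because $d^2$ is the curvature of $\varphi^{-1}TN$. We refer to the work of Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} for a detailed comparison and for many examples.

Throughout the paper $F$ stands for either $E_r^{ES}$ or $E_r$, and we assume that
\[
2r>m .
\]
We fix an isometric embedding $N\subset\R^K$. Then $\W=W^{r,2}(M,N)$ is a closed submanifold of the Hilbert space $W^{r,2}(M,\R^K)$ and consists of continuous maps. Its components are the homotopy classes, smooth maps are dense in it, and $F$ is a smooth function on it (see \cite{Palais}). A sequence $\{\varphi_i\}\subset\W$ is a \emph{Palais-Smale sequence} if $F(\varphi_i)$ is bounded and $\|dF(\varphi_i)\|\to0$. We say that $F$ satisfies \emph{Condition (C)} in a homotopy class if every Palais-Smale sequence in that class has a subsequence which converges in $W^{r,2}$. Linear maps between flat tori show that the class has to be fixed.

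Eells and Sampson hoped that the inequality $2r>m$ would be enough for Condition (C). This is ruled out by the following result, due to Lemaire \cite{Lemaire} for $r=2$ and extended to higher order in \cite{BMOR}.

\begin{theorem}[\cite{BMOR,Lemaire}]\label{known}
Let $2\leq r\leq4$. The infimum of $F$ among the maps of degree one from a flat torus $\T^2$ to $\s^2$ is zero, and it is not attained.
\end{theorem}

The problem of deciding when Condition (C) does hold is raised in \cite[Subsection 4.3]{BMOR}. There the authors, referring to \cite{ES2,Eliasson,Lemaire}, record the general belief that nonpositive curvature of the target should be sufficient. Our main result confirms this.

\begin{theorem}\label{main}
Assume that $2r>m$ and that $N$ has nonpositive sectional curvature. Then, in every homotopy class of maps from $M$ to $N$, the functionals $E_r^{ES}$ and $E_r$ have sublevel sets which are bounded in $W^{r,2}$, and they satisfy Condition (C).
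\end{theorem}

The earlier positive results which we know concern $r=2$ and low dimensions. For nonpositively curved targets, El\'iasson \cite{Eliasson} obtained Condition (C) for the sum of the energy and the bienergy when $m\leq3$, and Lamm \cite{Lamm} proved global existence and subconvergence of the gradient flow of the bienergy when $m\leq4$. Moser \cite{Moser} showed that, for general targets and $m=4$, harmonic spheres are among the possible bubbles at a singularity of this flow. Much more is known about functionals whose integrand contains all the derivatives of order $r$, taken either in $\R^K$ or covariantly (see \cite{Gastel,HJL,Scheven}, for instance). Those functionals do not vanish on harmonic maps in general, and their coercivity is a different question.

The paper is organized as follows. In Section~\ref{sec-mono} we shall estimate the tension field on small balls. In Section~\ref{sec-comp} we shall prove that, for \emph{every} target, Palais-Smale sequences of bounded energy subconverge outside a closed set of finite $(m-2)$-dimensional measure (Theorem~\ref{compactness}). Section~\ref{sec-C} contains the proof of Theorem~\ref{main}. There we also show that, for sequences of bounded energy, it suffices that $N$ carry no harmonic spheres, and that for $m=2,3$ harmonic $2$-spheres are precisely the obstruction (Theorem~\ref{spheres}). In Section~\ref{sec-appl} we shall treat the gradient flow of $F$ (Theorem~\ref{flow}) and the Dirichlet problem (Theorem~\ref{Dirichlet}).

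We close this introduction by describing the main difficulty. A bound on $F$ controls derivatives of $\tau(\varphi)$ with respect to a connection which depends on $\varphi$, and about which we know almost nothing. For $E_r$ one can remove the connection by Kato's inequality. For $E_r^{ES}$ this does not work: forms of many degrees are mixed together, and the Weitzenb\"ock formula for $(d^*+d)^2$ contains a term of size $|d\varphi|^2$ which has no sign, even if $N$ is hyperbolic. We shall use instead a first order identity in which no curvature of the bundle appears. The estimate which it provides gets worse as the degree of the form increases. However, each application of $d^*+d$ raises the degree by at most one, and this loss is exactly the one allowed by scaling.

\section{A monotonicity formula for the operator $d^*+d$}\label{sec-mono}

We write $D=d+d^*$ and $\|\cdot\|_q$ for the $L^q$ norm. We fix $R_0\in(0,1]$ smaller than the injectivity radius of $M$ and, for $0<\rho\leq R_0$, we set
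\[
[\psi]_{x,\rho}=\Big(\rho^{-m}\int_{B_\rho(x)}|\psi|^2\,dV\Big)^{1/2}.
\]
We also fix $\gamma=1/4$, so that $\gamma<r-m/2$. The aim of this section is to prove:

\begin{proposition}\label{Morrey}
Let $\varphi:M\to N$ be smooth and let $\Lambda^2=E(\varphi)+F(\varphi)$. Then, for all $x\in M$ and $0<\rho\leq R\leq R_0$,
\begin{align}
[\tau(\varphi)]_{x,\rho}&\leq C\Lambda\,\rho^{\gamma-2},\label{tau-est}\\
\rho\,[d\varphi]_{x,\rho}&\leq C\big(R\,[d\varphi]_{x,R}+\Lambda R^\gamma\big),\label{energy-est}
\end{align}
where $C$ depends only on $M$ and $r$.
\end{proposition}

The main ingredient is the following lemma.

\begin{lemma}\label{mono}
Let $\psi$ be a smooth form on $M$ with values in a Riemannian vector bundle with a metric connection. Assume that all the homogeneous components of $\psi$ have degree at most $p$. Then, for $x\in M$ and $0<\rho\leq R\leq R_0$,
\[
\rho^p[\psi]_{x,\rho}\leq C\Big(R^p[\psi]_{x,R}+\int_\rho^R s^p\,[D\psi]_{x,s}\,ds\Big),
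\]
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Let $\{e_a\}$ be a local orthonormal frame, and let $\varepsilon_a$ and $\iota_a$ be exterior and interior multiplication by $e_a$. We put
\[
c_a=\varepsilon_a-\iota_a,\qquad \hat c_a=\varepsilon_a+\iota_a,\qquad \hat c(X)=\sum_a\langle X,e_a\rangle\,\hat c_a .
\]
Then $D=\sum_a c_a\nabla_{e_a}$. Each $c_a$ is a skew-symmetric isometry, each $\hat c_a$ is a symmetric isometry, and
\begin{equation}\label{Clifford}
c_a\hat c_b+\hat c_bc_a=0,\qquad -\sum_a c_a\hat c_a=\sum_a(1-2\varepsilon_a\iota_a)=m-2\deg ,
\end{equation}
where $\deg$ multiplies a $k$-form by $k$. Given a smooth function $f$ with Hessian $f_{ab}$, let $X=\grad f$ and consider the vector field
\[
Y=\sum_a\langle c_a\psi,\hat c(X)\psi\rangle\,e_a .
\]
By \eqref{Clifford} we have $\sum_a\langle c_a\psi,\hat c(X)\nabla_{e_a}\psi\rangle=\langle\psi,\hat c(X)D\psi\rangle$. Therefore
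\begin{equation}\label{divY}
\operatorname{div}Y=2\langle D\psi,\hat c(X)\psi\rangle-\sum_{a,b}f_{ab}\langle\psi,c_a\hat c_b\psi\rangle .
\end{equation}
Now we take $f=\frac12\dist(x,\cdot)^2$. On $B_s(x)$ we have $|X|\leq s$, $|Y|\leq s|\psi|^2$ and $f_{ab}=\delta_{ab}+O(s^2)$. Let $I(s)=\int_{B_s(x)}|\psi|^2dV$. Integrating \eqref{divY} over $B_s(x)$ and using \eqref{Clifford} we find
\[
sI'(s)\geq(m-2p-\kappa s^2)\,I(s)-2s\,I(s)^{1/2}\,\|D\psi\|_{L^2(B_s(x))},
\]
with $\kappa\geq0$ depending only on $M$. Hence $y(s)=e^{\kappa s^2/2}s^{2p-m}I(s)$ satisfies
\[
y'(s)\geq-2e^{\kappa/4}\,y(s)^{1/2}\,s^p[D\psi]_{x,s}.
\]
The lemma follows by integrating the derivative of $(y+\epsilon)^{1/2}$ from $\rho$ to $R$ and letting $\epsilon\to0$.
\end{proof}

\begin{remark}
For a closed and coclosed form of pure degree, Lemma~\ref{mono} is the classical monotonicity formula which comes from the stress-energy tensor (see Price \cite{Price}). The anticommutator of $D$ and $\hat c(\grad f)$, which underlies \eqref{divY}, is the Hessian term in Witten's deformed Laplacian \cite{Witten}. What matters here is that neither pure degree nor $d^2=0$ is required, so that the lemma can be iterated.
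\end{remark}

In order to treat both functionals together, we set $\psi_1=d\varphi$. If $F=E_r^{ES}$, we define $\psi_{j+1}=D\psi_j$. If $F=E_r$, we define $\psi_{j+1}=d^*\psi_j$ for $j$ odd and $\psi_{j+1}=d\psi_j$ for $j$ even. Since $d(d\varphi)=0$, in both cases
\[
\psi_2=D\psi_1=-\tau(\varphi),\qquad F(\varphi)=\tfrac12\|\psi_r\|_2^2 .
\]
Integration by parts gives $\|\psi_j\|_2^2\leq\|\psi_{j-1}\|_2\|\psi_{j+1}\|_2$ for $j\geq2$, and so
\begin{equation}\label{interp}
\|\psi_j\|_2\leq\|\psi_1\|_2^{\frac{r-j}{r-1}}\,\|\psi_r\|_2^{\frac{j-1}{r-1}}\leq\sqrt2\,\Lambda\qquad(1\leq j\leq r).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Morrey}]
First, let $F=E_r^{ES}$. We show by descending induction that
\begin{equation}\label{induction}
[\psi_j]_{x,\rho}\leq C\Lambda\,\rho^{\gamma-j}\qquad(2\leq j\leq r,\ 0<\rho\leq R_0).
\end{equation}
For $j=r$ this holds because $\rho^{-m/2}\leq\rho^{\gamma-r}$. Assume that it holds for $j+1$. Since $\psi_2$ is a $0$-form, the components of $\psi_j$ have degree at most $j-2$. Then Lemma~\ref{mono} and \eqref{interp} give
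\[
\rho^{j-2}[\psi_j]_{x,\rho}\leq C\Lambda\Big(1+\int_\rho^{R_0}s^{\gamma-3}\,ds\Big)\leq C\Lambda\,\rho^{\gamma-2}.
\]
This proves \eqref{induction}, and the case $j=2$ is \eqref{tau-est}.

Next, let $F=E_r$. If $m\leq3$, then \eqref{tau-est} follows at once from \eqref{interp}. So we assume $m\geq4$, and hence $r\geq3$. Let $G$ be the Green function of the Laplacian $\Delta=d^*d$ of $M$, normalized so that $0\leq G\leq C\dist^{2-m}$. For a section $\sigma$, Kato's inequality $\Delta|\sigma|\leq|\overline\Delta\sigma|$ gives
\[
|\sigma|(x)\leq C\|\sigma\|_2+\int_MG(x,\cdot)\,|\overline\Delta\sigma|\,dV .
\]
We also have $|d|\sigma||\leq|d\sigma|$. By the inequalities of Young and Sobolev, for $2\leq p\leq q<\infty$,
\begin{align*}
\|\sigma\|_q&\leq C(\|\overline\Delta\sigma\|_p+\|\sigma\|_2)&&\text{if }\ 1/p-1/q<2/m,\\
\|\sigma\|_q&\leq C(\|d\sigma\|_2+\|\sigma\|_2)&&\text{if }\ 1/2-1/q<1/m .
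\end{align*}
We apply these estimates to the sections $\psi_j$, with $j<r$ even, in descending order. Using \eqref{interp} we obtain $\|\tau(\varphi)\|_q\leq C\Lambda$ whenever $2\leq q<\infty$ and $1/2-1/q<(r-2)/m$. The exponent $q=m/(2-\gamma)$ is admissible, and \eqref{tau-est} follows from H\"older's inequality.

Finally, for both functionals, \eqref{energy-est} follows from \eqref{tau-est} and Lemma~\ref{mono} with $\psi=d\varphi$ and $p=1$.
\end{proof}

\section{Concentration and compactness for an arbitrary target}\label{sec-comp}

In this section we make no assumption on the curvature of $N$. The loss of compactness will be measured by the following quantity.

\begin{definition}
We denote by $\Theta\in[0,\infty]$ the infimum of
\[
\sup_{R>0}\,R^{2-m}\int_{B_R(0)}|dU|^2\,dx
\]
over all nonconstant smooth harmonic maps $U:\R^m\to N$. We say that $N$ has the \emph{Liouville property} $(L_m)$ if $\Theta=\infty$.
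\end{definition}

We always have $\Theta>0$. Indeed, if the above supremum is small enough, then Schoen's small energy estimate \cite{Schoen} gives $|dU|\leq C/R$ on $B_{R/2}(0)$ for all $R$. Our goal is the following result.

\begin{theorem}\label{compactness}
Let $\{\varphi_i\}\subset\W$ be a sequence along which $E$ and $F$ are bounded. After passing to a subsequence, there is a closed set $\Sigma\subset M$ of finite $(m-2)$-dimensional Hausdorff measure such that:
\begin{itemize}
\item[(i)] $\{\varphi_i\}$ is bounded in $W^{r,2}_{\rm loc}(M\setminus\Sigma)$ and converges locally uniformly on $M\setminus\Sigma$ to a map $\varphi$;
\item[(ii)] if $\|dF(\varphi_i)\|\to0$, then $\varphi_i\to\varphi$ in $W^{r,2}_{\rm loc}(M\setminus\Sigma)$, and $\varphi$ is a smooth solution of the Euler-Lagrange equation of $F$ on $M\setminus\Sigma$;
\item[(iii)] if $N$ has the property $(L_m)$, then $\Sigma$ is empty.
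\end{itemize}
\end{theorem}

The proof requires some lemmata. First we obtain equicontinuity, then bounds in $W^{r,2}$, and finally strong convergence and regularity.

\subsection{Equicontinuity}
We use a blow-up of the H\"older seminorm, in the manner of Simon \cite{Simon}.

\begin{lemma}\label{Holder}
Let $\varphi_i:M\to N$ be smooth maps with $E+F$ bounded, and let $B=B_R(x_0)$, $R\leq R_0$. Assume that there is a number $\Theta'<\Theta$ such that
\[
\rho^2[d\varphi_i]^2_{x,\rho}\leq\Theta'\qquad\text{for all $i$, all $x\in B$ and all $\rho\leq R$.}
\]
Then $\{\varphi_i\}$ is bounded in $C^{0,\gamma}$ on compact subsets of $B$.
\end{lemma}

\begin{proof}
Let $\delta(x)=R-\dist(x,x_0)$ and
\[
K_i=\sup_{x\neq y\in B}\ \min\{\delta(x),\delta(y)\}^\gamma\,\frac{|\varphi_i(x)-\varphi_i(y)|}{\dist(x,y)^\gamma}.
\]
Suppose that $K_i\to\infty$ along a subsequence. We choose $x_i,y_i$ at which this expression is at least $K_i/2$, with $\delta_i=\delta(x_i)\leq\delta(y_i)$, and we put $\lambda_i=\dist(x_i,y_i)$ and $a_i=|\varphi_i(x_i)-\varphi_i(y_i)|$. Then $a_i\geq\frac12K_i(\lambda_i/\delta_i)^\gamma$. Since $a_i$ and $\delta_i$ are bounded,
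\begin{equation}\label{scales}
\lambda_i/\delta_i\to0,\qquad\lambda_i^\gamma/a_i\to0 .
\end{equation}
On the balls $\{|z|<\delta_i/(2\lambda_i)\}$, which exhaust $\R^m$, we define
\[
v_i(z)=\varphi_i(\exp_{x_i}(\lambda_iz)),\qquad w_i=\frac{v_i-v_i(0)}{a_i}.
\]
The rescaled metrics $g_i$ converge smoothly on compact sets to the Euclidean metric. On $B_{\delta_i/2}(x_i)$ we have $\delta\geq\delta_i/2$, so the $\gamma$-H\"older seminorms of the $w_i$ are uniformly bounded. Moreover, $w_i(0)=0$ and $|w_i|=1$ at some point of the unit sphere. Thus a subsequence converges locally uniformly to a nonconstant map $w:\R^m\to\R^K$ with $|w(z)|\leq C|z|^\gamma$. We may also assume that $v_i(0)$ converges and that $a_i\to a\geq0$.

In $\R^K$ we have $\Delta\varphi=A(\varphi)(d\varphi,d\varphi)-\tau(\varphi)$, where $A$ is, up to sign, the second fundamental form of $N$. Hence
\begin{equation}\label{eq-w}
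\Delta_{g_i}w_i=a_i\,A(v_i)(dw_i,dw_i)+h_i,
\end{equation}
where, by \eqref{tau-est} and \eqref{scales}, for each fixed $L$,
\[
\|h_i\|_{L^2(B_L(0))}=a_i^{-1}\lambda_i^2L^{m/2}\,[\tau(\varphi_i)]_{x_i,L\lambda_i}\leq C_L\,\lambda_i^\gamma/a_i\to0 .
\]
We test \eqref{eq-w} with $\chi^2(w_i-w_i(z))$, where $\chi$ is a cut-off function on a small ball centred at $z$. If its radius is small enough, independently of $i$, the H\"older bound allows us to absorb the quadratic term. Therefore $\{w_i\}$ is bounded in $W^{1,2}_{\rm loc}$. Next, we test with $\chi^2(w_i-w)$. Since $w_i\to w$ uniformly on the support of $\chi$, we get $\int\chi^2\langle dw_i,d(w_i-w)\rangle\to0$, and so $w_i\to w$ strongly in $W^{1,2}_{\rm loc}$.

If $a=0$, then $w$ is a harmonic function of sublinear growth. Hence it is constant, a contradiction. If $a>0$, then $v=\lim v_i$ is a nonconstant, continuous, weakly harmonic map into $N$. In particular, it is smooth (see \cite{Schoen}). For all $L$ we have
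\[
L^{2-m}\int_{B_L(0)}|dv|^2dx=\lim_i\,(L\lambda_i)^2[d\varphi_i]^2_{x_i,L\lambda_i}\leq\Theta'<\Theta ,
\]
which contradicts the definition of $\Theta$.
\end{proof}

\subsection{Bounds in $W^{r,2}$}
From now on $\nabla^j\varphi$ denotes the $j$-th covariant derivative of $\varphi$ as an $\R^K$-valued function, and $D_0$ denotes the untwisted operator $d+d^*$ on $\R^K$-valued forms. Thus $D_0$ is elliptic and $D_0^{2k}\varphi=\Delta^k\varphi$. By a \emph{monomial} we mean an expression
\[
a(x,\varphi)(\nabla^{j_1}\varphi,\ldots,\nabla^{j_\ell}\varphi),\qquad \ell\geq0,\quad j_\nu\geq1,
\]
where $a$ is a smooth field of multilinear maps. Its \emph{weight} is $\sum j_\nu$ and its \emph{order} is $\max j_\nu$. We write $\PP_k$ for the set of finite sums of monomials of weight at most $k$ and order at most $k-1$. Differentiation maps $\PP_k$ into $\PP_{k+1}$.

Let $P(y)$ be the orthogonal projection of $\R^K$ onto $T_yN$. A form $\psi$ with values in $\varphi^{-1}TN$ satisfies $\psi=P(\varphi)\psi$, and so
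\[
D\psi=P(\varphi)D_0\psi=D_0\psi-\sum_ac_a\,\big(\nabla_{e_a}P(\varphi)\big)\psi .
\]
The analogous formulas hold for $d$ and $d^*$ separately. By induction we obtain, for both functionals,
\begin{equation}\label{extrinsic}
\psi_r=D_0^r\varphi+Q(\varphi),\qquad Q\in\PP_r .
\end{equation}
We shall use the Gagliardo-Nirenberg inequalities \cite{Nirenberg}
\begin{equation}\label{GN}
\|\nabla^jw\|_{2k/j}\leq C\,\|w\|_\infty^{1-j/k}\,\|w\|_{W^{k,2}}^{j/k}\qquad(0\leq j\leq k).
\end{equation}
They hold on $M$ and, for a fixed $R\leq R_0$, on the balls $B_s=B_s(x_0)$, $R/2\leq s\leq R$, with a constant independent of $s$.

\begin{lemma}\label{absorb}
Consider a family of smooth maps into $N$ which is equicontinuous on $\overline{B}_R$. Let $k\geq2$, $S\in\PP_k$ and $\epsilon>0$. Then there is a constant $C_\epsilon$ such that
\[
\|S(\varphi)\|_{L^2(B_s)}\leq\epsilon\,\|\varphi\|_{W^{k,2}(B_s)}+C_\epsilon\qquad(R/2\leq s\leq R)
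\]
for all $\varphi$ in the family. The same is true with $M$ in place of the balls.
\end{lemma}

\begin{proof}
Let $\eta>0$. By the Arzel\`a-Ascoli theorem there are finitely many smooth $\R^K$-valued maps such that each $\varphi$ is uniformly $\eta$-close to one of them, say $\varphi'$. We apply \eqref{GN} to $\varphi-\varphi'$ and write $Z=\|\varphi\|_{W^{k,2}(B_s)}$. For $1\leq j\leq k-1$ and $\eta$ small enough we find
\[
\|\nabla^j\varphi\|_{2k/j}\leq C\eta^{1-j/k}(Z+C_\eta)^{j/k}+C_\eta\leq(\epsilon Z+C_\epsilon)^{j/k},
\]
where we may assume $C_\epsilon\geq1$. By H\"older's inequality, each monomial of $S$ has $L^2$ norm at most $C(\epsilon Z+C_\epsilon)$, with $C$ independent of $\epsilon$. This proves the lemma.
\end{proof}

\begin{lemma}\label{bound}
A family of smooth maps $M\to N$ on which $F$ is bounded, and which is equicontinuous on $\overline B_R$, is bounded in $W^{r,2}(B_{R/2})$.
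\end{lemma}

\begin{proof}
Let $Z(s)=\|\varphi\|_{W^{r,2}(B_s)}$ and $R/2\leq s<t\leq R$. Since $N$ is bounded, the interior elliptic estimate, \eqref{extrinsic} and Lemma~\ref{absorb} give
\[
Z(s)\leq C\|D_0^r\varphi\|_{L^2(B_t)}+C(t-s)^{-r}\leq\tfrac12Z(t)+C'(t-s)^{-r}.
\]
We iterate this inequality along the radii $s_n=R-\frac R2\beta^n$, where $1/2<\beta^r<1$. Since $Z(R)<\infty$, we obtain a bound for $Z(R/2)$ which does not depend on $\varphi$.
\end{proof}

\subsection{The first variation}
Let $\varphi\in\W$ and $W\in W^{r,2}(M,\R^K)$. We differentiate \eqref{extrinsic} in the direction $P(\varphi)W\in T_\varphi\W$. The only term which contains $\nabla^rW$ is $P(\varphi)D_0^rW$. Since $P(\varphi)\psi_r=\psi_r$, we obtain
\begin{equation}\label{first-var}
dF(\varphi)\big(P(\varphi)W\big)=\int_M\Big\langle D_0^r\varphi+Q(\varphi),\,D_0^rW+\sum_{j=0}^{r-1}b_j(\varphi)\nabla^jW\Big\rangle\,dV,
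\end{equation}
where $b_j$ is a sum of monomials of weight at most $r-j$. A map of class $W^{r,2}_{\rm loc}$ from an open set into $N$ is a \emph{weak solution} if the right side of \eqref{first-var} vanishes for all smooth $W$ with compact support in that set.

\begin{lemma}\label{strong}
Let $B$ be a ball of radius at most $R_0$. Assume that $\{\varphi_i\}\subset\W$ is bounded in $W^{r,2}(B)$ and converges to $\varphi$ uniformly on $B$. For $\chi\in C_c^\infty(B)$, the fields
\[
V_i=\chi\,P(\varphi_i)(\varphi_i-\varphi)\in T_{\varphi_i}\W
\]
are bounded in $W^{r,2}$. If $dF(\varphi_i)(V_i)\to0$ for every $\chi$, then $\varphi_i\to\varphi$ in $W^{r,2}_{\rm loc}(B)$.
\end{lemma}

\begin{proof}
The $V_i$ are bounded because $W^{r,2}(B)$ is an algebra in which $P(\varphi_i)$ is bounded. Let $w_i=\varphi_i-\varphi$. By \eqref{GN}, for $0\leq j<r$ we have $\nabla^jw_i\to0$ in $L^{2r/j}(B)$, while $b_j(\varphi_i)$ is bounded in $L^{2r/(r-j)}(B)$. It also follows that $Q(\varphi_i)\to Q(\varphi)$ in $L^2(B)$. Moreover, $D_0^rw_i\to0$ weakly in $L^2(B)$. Therefore \eqref{first-var}, with $W=\chi w_i$, gives
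\[
dF(\varphi_i)(V_i)=\int_B\chi\,\langle D_0^r\varphi_i+Q(\varphi_i),D_0^rw_i\rangle\,dV+o(1)=\int_B\chi\,|D_0^rw_i|^2\,dV+o(1).
\]
The conclusion follows from the interior elliptic estimate.
\end{proof}

\begin{lemma}\label{regularity}
Weak solutions are smooth. If a weak solution $\varphi$ is of class $W^{r,2}$ up to a smooth open portion of the boundary, and it has there the same Dirichlet data of orders $0,\ldots,r-1$ as a smooth map, then it is smooth up to that portion.
\end{lemma}

\begin{proof}
By \eqref{first-var} the equation has the form
\begin{equation}\label{EL}
\Delta^r\varphi=\sum_{j=0}^r(\nabla^j)^*G_j(\varphi),
\end{equation}
where $G_j$ is a sum of monomials of weight at most $2r-j$ and order at most $r$, and $G_r\in\PP_r$. In what follows all spaces are local. By \eqref{GN}, $G_j\in L^1$.

Assume that $\varphi\in W^{r,p}$ with $2\leq p<\infty$, and let $\delta=r/m-1/p\geq1/(2m)$. By the Sobolev embedding, a monomial of $G_j$ belongs to $L^s$ for exponents $s\geq1$ such that $1/s$ exceeds
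\[
\sigma=\sum_\nu\max\{j_\nu/m-\delta,\,0\}
\]
by as little as we wish. Its contribution to the right side of \eqref{EL} then lies in $W^{-r,q}$ whenever $1<q<\infty$ and $1/q>\sigma-(r-j)/m$. We distinguish three cases. If no term of $\sigma$ is positive, every $q$ is allowed. If exactly one is positive, then
\[
\sigma-\frac{r-j}m=\frac1p-\frac{(r-j_\nu)+(r-j)}m\leq\frac1p-\frac1m,
\]
because $j$ and $j_\nu$ are not both equal to $r$. If at least two are positive, then
\[
\sigma-\frac{r-j}m\leq\frac{2r-j}m-2\delta-\frac{r-j}m=\frac1p-\delta .
\]
Thus $\Delta^r\varphi\in W^{-r,q}$ for all $q\in(1,\infty)$ with $1/q>1/p-1/(2m)$. The interior and boundary $L^q$ theory for the Dirichlet problem \cite{ADN} gives $\varphi\in W^{r,q}$. After finitely many steps, $\varphi\in W^{r,q}$ for all $q<\infty$.

Finally, suppose that $\varphi\in W^{r+n,q}$ for all $q<\infty$, with $n\geq0$. Then $G_j\in W^{n,q}$ for $j<r$ and $G_r\in W^{n+1,q}$. Hence $\Delta^r\varphi\in W^{n+1-r,q}$ and $\varphi\in W^{r+n+1,q}$. The lemma follows by induction.
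\end{proof}

\begin{proof}[Proof of Theorem~\ref{compactness}]
Smooth maps are dense in $\W$, and $E$, $F$ and $\|dF\|$ are continuous. So we may assume that the $\varphi_i$ are smooth. We pass to a subsequence such that the measures $\mu_i=|d\varphi_i|^2dV$ converge weakly to a finite measure $\mu$. Let $\Sigma$ be the closed set of points which have no neighbourhood on which $\{\varphi_i\}$ is equicontinuous.

By \eqref{energy-est} there is a constant $C_0$ such that, for $x\in B_R(x_0)$ and $\rho\leq R\leq R_0/2$,
\[
\rho^2[d\varphi_i]^2_{x,\rho}\leq C_0\big(R^{2-m}\mu_i(B_{2R}(x_0))+R^{2\gamma}\big).
\]
If $x_0\in\Sigma$, then no tail of the sequence can satisfy the hypothesis of Lemma~\ref{Holder}. Therefore
\[
C_0\big(R^{2-m}\mu(\overline B_{2R}(x_0))+R^{2\gamma}\big)\geq\Theta\qquad\text{for all }R\leq R_0/2 .
\]
If $\Theta=\infty$ this is impossible, which proves (iii). Otherwise, since $\Theta>0$, there is $c>0$ such that $\mu(\overline B_{2R}(x_0))\geq cR^{m-2}$ for all $x_0\in\Sigma$ and all small $R$. By Vitali's covering lemma, $\Sigma$ has finite $(m-2)$-dimensional measure.

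Part (i) follows from Lemma~\ref{bound} and a diagonal argument. If $\|dF(\varphi_i)\|\to0$, then Lemma~\ref{strong} gives strong convergence on compact subsets of $M\setminus\Sigma$. Passing to the limit in \eqref{first-var}, we see that $\varphi$ is a weak solution. It is smooth by Lemma~\ref{regularity}, and so (ii) holds.
\end{proof}

\begin{remark}
The property $(L_m)$ cannot be weakened in these local arguments. If a nonconstant harmonic map $U$ violates it, then the maps $x\mapsto U(nx)$, $n=1,2,\ldots$, have bounded energy and $\psi_r=0$ on the unit ball, but they are not equicontinuous at the origin.
\end{remark}

\section{Condition (C): nonpositive curvature and harmonic spheres}\label{sec-C}

\subsection{Targets of nonpositive curvature}
In order to deduce Theorem~\ref{main} from Theorem~\ref{compactness} we need a bound for the energy. It comes from the following inequality of Kappeler, Kuksin and Schroeder (see also \cite{Kokarev}).

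\begin{theorem}[\cite{KKS}]\label{width}
Let $N$ have nonpositive sectional curvature. For each homotopy class there is a constant $C$ such that any two smooth maps $\varphi_0,\varphi_1$ in the class are joined by a geodesic homotopy $H:[0,1]\times M\to N$ with
\[
\|\partial_tH(t,\cdot)\|_2\leq C\big(E(\varphi_0)^{1/2}+E(\varphi_1)^{1/2}+1\big).
\]
\end{theorem}

\begin{lemma}\label{energy-bound}
Let $N$ have nonpositive sectional curvature. In each homotopy class we have $E\leq C(1+F)$, with $C$ depending on the class.
\end{lemma}

\begin{proof}
By density it is enough to consider smooth maps $\varphi$. We fix a smooth $\varphi_0$ in the class and join it to $\varphi_1=\varphi$ as in Theorem~\ref{width}. The energy is convex along geodesic homotopies, so
\[
E(\varphi)-E(\varphi_0)\leq\frac d{dt}\Big|_{t=1}E(H(t,\cdot))\leq\|\tau(\varphi)\|_2\,\|\partial_tH(1,\cdot)\|_2 .
\]
Writing $b=\|d\varphi\|_2$ and using \eqref{interp} with $j=2$, we obtain
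\begin{equation}\label{b-ineq}
b^2\leq C+C\,(1+b)\,b^{1-\frac1{r-1}}\,\|\psi_r\|_2^{\frac1{r-1}} .
\end{equation}
This implies $b\leq C(1+\|\psi_r\|_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $U:\R^m\to N$ is harmonic, then $|dU|^2$ is subharmonic by the Bochner formula. If its integral over $B_R(0)$ is at most $CR^{m-2}$ for all $R$, then the mean value inequality gives $dU=0$. Thus $N$ has the property $(L_m)$.

Now consider a sequence in a fixed homotopy class along which $F$ is bounded. By Lemma~\ref{energy-bound} its energy is bounded, so Theorem~\ref{compactness} applies with $\Sigma=\emptyset$. By part (i) the sequence has a subsequence which is bounded in $W^{r,2}$, and therefore the sublevel sets are bounded. Part (ii) is Condition (C).
\end{proof}

\begin{remark}
Theorem~\ref{main} is also true for $m=1$. In that case a bound on the energy already gives equicontinuity, and Lemmata~\ref{energy-bound}, \ref{bound} and \ref{strong} suffice.
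\end{remark}

\subsection{The role of harmonic spheres}
By a \emph{harmonic $\ell$-sphere} we mean a nonconstant smooth harmonic map $\s^\ell\to N$.

\begin{theorem}\label{spheres}
Assume that $2r>m$.
\begin{itemize}
\item[(i)] If $N$ carries no harmonic $\ell$-sphere for $2\leq\ell\leq\max\{2,m-1\}$, then $N$ has the property $(L_m)$. Consequently, for every $M^m$, each Palais-Smale sequence of bounded energy has a subsequence which converges in $W^{r,2}$.
\item[(ii)] Suppose that $N$ carries a harmonic $2$-sphere, and let $M$ be a closed surface or the Riemannian product of a closed surface with a closed manifold. Then some homotopy class contains a Palais-Smale sequence of bounded energy with no convergent subsequence.
\end{itemize}
In particular, for $m=2,3$, the compactness asserted in (i) holds for all $M^m$ if and only if $N$ carries no harmonic $2$-sphere.
\end{theorem}

\begin{proof}
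(i) If $m=2$, a harmonic map $\R^2\to N$ of finite energy extends smoothly to $\s^2$ by \cite{SU}, and so it is constant. If $m\geq3$, a theorem of Lin \cite[Theorem A]{Lin} states that, under our hypothesis, stationary harmonic maps into $N$ satisfy an interior gradient estimate in terms of their energy. Let $U$ be harmonic with $R^{2-m}\int_{B_R(0)}|dU|^2$ bounded. We apply the estimate to $x\mapsto U(Rx)$ on the unit ball and find $|dU|\leq C/R$ on $B_{R/2}(0)$. Hence $U$ is constant. The remaining assertion follows from Theorem~\ref{compactness}.

(ii) We adapt the construction behind Theorem~\ref{known}. Let $\omega:\mathbb C\cup\{\infty\}\to N$ be a harmonic $2$-sphere and let $y=\omega(\infty)$. Let $z$, $|z|<2$, be a conformal coordinate on the surface. For small $\lambda>0$ and $|z|\geq1/4$ we can write $\omega(z/\lambda)=\exp_y\xi_\lambda(z)$, where $\xi_\lambda\to0$ smoothly as $\lambda\to0$. We choose a smooth $\chi$ with $\chi=1$ for $|z|\leq1/2$ and $\chi=0$ for $|z|\geq1$, and we set
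\[
\varphi_\lambda=\omega(z/\lambda)\ \text{ if }|z|\leq\tfrac12,\qquad
\varphi_\lambda=\exp_y(\chi\xi_\lambda)\ \text{ if }\tfrac14\leq|z|\leq1,\qquad
\varphi_\lambda=y\ \text{ elsewhere}.
\]
If $M$ is a product, we compose with the projection onto the surface. These maps are mutually homotopic, have bounded energy, and have no uniformly convergent subsequence as $\lambda\to0$. They are harmonic where $|z|<1/2$, and they converge smoothly to a constant outside $\{|z|<1/4\}$. Hence $F(\varphi_\lambda)\to0$.

Since $F\geq0$, Ekeland's principle \cite{Ekeland} provides $\tilde\varphi_\lambda\in\W$ with $F(\tilde\varphi_\lambda)\to0$, $\|dF(\tilde\varphi_\lambda)\|\to0$ and $\|\tilde\varphi_\lambda-\varphi_\lambda\|_{W^{r,2}}\to0$. Taking $\lambda=1/i$, with $i$ large, we obtain the required sequence.
\end{proof}

\begin{remark}
By \cite{SU}, part (ii) applies whenever the universal cover of $N$ is not contractible. Thus, if $F$ satisfies Condition (C) in every homotopy class of maps from a flat torus $\T^m$ to $N$, then $N$ is aspherical. For $m\geq4$ we do not know whether the hypothesis of (i) is necessary. Nor do we decide whether every homotopy class contains a critical point when Condition (C) fails.
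\end{remark}

\section{Some applications: the gradient flow and the Dirichlet problem}\label{sec-appl}

\subsection{The gradient flow}
For a smooth map $\varphi$, we define the section $\tau_F(\varphi)$ of $\varphi^{-1}TN$ by $dF(\varphi)(V)=-\int_M\langle\tau_F(\varphi),V\rangle\,dV$. The next result is a higher order counterpart of the theorem of Eells and Sampson \cite{ES64}. For $r=2$ and nonpositive curvature it is contained in \cite{Lamm}.

\begin{theorem}\label{flow}
Assume that $2r>m$ and that $N$ has the property $(L_m)$. Then, for every smooth $\varphi_0:M\to N$, the problem
\[
\partial_t\varphi=\tau_F(\varphi),\qquad\varphi(0)=\varphi_0,
\]
has a unique smooth solution defined for all $t\geq0$. If $N$ has nonpositive sectional curvature, then all the derivatives of $\varphi(t)$ are bounded uniformly in time, and $\varphi(t_i)$ converges smoothly to a critical point of $F$ for some sequence $t_i\to\infty$.
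\end{theorem}

\begin{proof}
Integrating by parts in \eqref{first-var} we find
\[
-\tau_F(\varphi)=\Delta^r\varphi+S(\varphi),\qquad S\in\PP_{2r}.
\]
If we write $\varphi=\exp_{\varphi_0}V$, the flow becomes a semilinear parabolic system for $V$ with principal part $\partial_t+\overline\Delta^r$. Hence there is a unique smooth solution on a maximal interval $[0,T)$, and $T$ cannot be finite if all the derivatives of the solution remain bounded.

Along the flow $F$ does not increase, and $\int_0^T\|\partial_t\varphi\|_2^2\,dt\leq F(\varphi_0)$. By \eqref{interp},
\[
\frac d{dt}E(\varphi)\leq\|\tau(\varphi)\|_2\,\|\partial_t\varphi\|_2\leq C\,(1+E(\varphi))^{1/2}\,\|\partial_t\varphi\|_2 ,
\]
so that $E(\varphi(t))\leq C(1+t)$. If $N$ has nonpositive curvature, the energy is uniformly bounded by Lemma~\ref{energy-bound}.

Suppose now that the energy is bounded on $[0,T)$. By Theorem~\ref{compactness}, the maps $\varphi(t)$ are bounded in $W^{r,2}$, and so they are equicontinuous. For $k\geq r$ we have $D_0^{k-r}S\in\PP_{k+r}$. Then Lemma~\ref{absorb} and the elliptic estimates on $M$ give
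\begin{align*}
\frac12\frac d{dt}\|D_0^k\varphi\|_2^2&=-\|D_0^{k+r}\varphi\|_2^2-\int_M\langle D_0^{k+r}\varphi,D_0^{k-r}S(\varphi)\rangle\,dV\\
&\leq-\frac12\|D_0^{k+r}\varphi\|_2^2+C_k\leq-c_k\|D_0^k\varphi\|_2^2+C_k',
\end{align*}
with $c_k>0$. Hence all the Sobolev norms of $\varphi(t)$ are bounded on $[0,T)$. This shows that $T=\infty$, and it gives the uniform bounds when the curvature is nonpositive. In that case we choose $t_i\to\infty$ with $\|\partial_t\varphi(t_i)\|_2\to0$ and pass to a smoothly convergent subsequence.
\end{proof}

\subsection{The Dirichlet problem}
As observed in \cite{BMOR}, on a closed domain the minimum of $F$ may well be attained by a harmonic map. Boundary conditions exclude this possibility, and so they lead to proper critical points.

\begin{theorem}\label{Dirichlet}
Let $\Omega$ be a compact connected Riemannian manifold of dimension $m<2r$ with nonempty smooth boundary, and let $\varphi_0:\Omega\to N$ be smooth.
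\begin{itemize}
\item[(i)] Assume that $N$ has nonpositive sectional curvature. Consider the $W^{r,2}$ maps which agree with $\varphi_0$ up to order $r-1$ along $\partial\Omega$ and are homotopic to $\varphi_0$ relative to $\partial\Omega$. Then $F$ attains its minimum among these maps at a map $\varphi$ which is smooth up to the boundary.
\item[(ii)] Let $N$ be arbitrary, and let $\Omega$ be a domain of $\R^m$, $m\geq3$. Then there are a closed set $\Sigma\subset\Omega$ of finite $(m-2)$-dimensional measure and a map $\varphi\in W^{1,2}(\Omega,N)$ which is smooth on $\Omega\setminus\Sigma$, satisfies $\tau_F(\varphi)=0$ there, and agrees with $\varphi_0$ up to order $r-1$ along $\partial\Omega\setminus\Sigma$.
\end{itemize}
In both cases $\varphi$ is proper, provided that $r\geq3$ and $\tau(\varphi_0)$ does not vanish identically on $\partial\Omega$.
\end{theorem}

\begin{proof}
We attach a collar to $\Omega$ and let $M$ be the double of the resulting manifold. The metric of $\Omega$ extends smoothly to $M$. So does $\varphi_0$, because $M$ retracts onto $\Omega$. Let $\mathcal A\subset\W$ be the set of maps which coincide with $\varphi_0$ outside $\Omega$ and are homotopic to it relative to $M\setminus\Omega$. This is a closed submanifold of $\W$, and its tangent vectors are those of $\W$ which vanish outside $\Omega$. On $\mathcal A$, the functionals computed over $M$ and over $\Omega$ differ by a constant. By Ekeland's principle there is a minimizing sequence $\{\varphi_i\}\subset\mathcal A$ along which the differential of $F|_{\mathcal A}$ tends to zero.

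We claim that $E(\varphi_i)$ is bounded. In case (i) this is Lemma~\ref{energy-bound}. In case (ii) we choose $f\in C^\infty(M)$ equal to $|x|^2/2$ on $\Omega$ and integrate \eqref{divY} over $M$, with $\psi=d\varphi$. The resulting identity extends by density to $\W$. Since $\varphi_i=\varphi_0$ outside $\Omega$, it gives
\[
(m-2)\int_\Omega|d\varphi_i|^2\,dV\leq C+C\,\|\tau(\varphi_i)\|_2\,\|d\varphi_i\|_2 .
\]
As $m\geq3$, we obtain \eqref{b-ineq} again, and the claim follows.

Now we apply Theorem~\ref{compactness}(i). We obtain a set $\Sigma$, which is empty in case (i), and a limit $\varphi$, which we may assume to be also the weak limit in $W^{1,2}$. The fields $V_i$ of Lemma~\ref{strong} vanish outside $\Omega$, so they are tangent to $\mathcal A$. Therefore $\varphi_i\to\varphi$ in $W^{r,2}_{\rm loc}(M\setminus\Sigma)$. In case (i) this shows that $\varphi\in\mathcal A$ is a minimum point. In both cases, by \eqref{first-var}, $\varphi$ is a weak solution in the interior of $\Omega\setminus\Sigma$. It equals $\varphi_0$ outside $\Omega$, so it has the required boundary data, and it is smooth on $\Omega\setminus\Sigma$ by Lemma~\ref{regularity}.

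Finally, $\partial\Omega\setminus\Sigma$ is dense in $\partial\Omega$. If $r\geq3$, then $\tau(\varphi)=\tau(\varphi_0)$ on this set, which proves the last assertion.
\end{proof}

\end{document}
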